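\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rico}{\mathring{\operatorname{Ric}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bg}{\mathfrak{b}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Singular metrics and the Yamabe invariant]
{Singular metrics and the Yamabe invariant: a variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M^n$, $n\ge3$, be a closed manifold with $\sigma(M)\le 0$. Consider a
$W^{1,p}$ metric of unit volume, $p>n$, which is smooth with scalar curvature
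at least $\sigma(M)$ off a compact set of codimension two. Shi and Tam showed
that such a metric is Einstein off that set and that, if it is Lipschitz, it
is a smooth Einstein metric in a suitable smooth structure. We give a short
proof. The first assertion is deduced from the inequalities of H\"older,
Sobolev and Poincar\'e and the first variation of the total scalar curvature.
No flow is used for it and no differential equation is solved. The second
follows from the Bochner formula in harmonic coordinates, without the Lipschitz
assumption. The first argument also applies to metrics with a corner along a
hypersurface.
\end{abstract}

\maketitle

\section{introduction}\label{s-intro}

A classical rigidity theorem says that on a closed manifold with nonpositive
Yamabe invariant $\sigma(M)$, a smooth metric of unit volume with scalar
curvature at least $\sigma(M)$ is Einstein. For $\sigma(M)=0$ this goes back
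to Bourguignon, see \cite{KazdanWarner}, and for the general case see Schoen
\cite[pp.~126--127]{Schoen}. The proof is variational: one moves the metric in
the direction of its Ricci tensor and then changes it conformally.

Shi and Tam \cite{ShiTam} extended the theorem to $W^{1,p}$ metrics with a
small singular set. They use the Ricci--DeTurck flow to construct smooth
approximations which keep the lower bound on the scalar curvature. They then
perturb these, solve the Yamabe equation for each perturbation, and prove that
the solutions converge. The flow is also the main tool in the later extensions.
Jiang, Sheng and Zhang \cite{JSZ2} treated $W^{1,p}$ metrics with nonnegative
distributional scalar curvature, and Zhang and Zhang \cite{ZhangZhang} allowed
the lower bound $\sigma(M)<0$. For still weaker regularity see Lee and Tam
\cite{LeeTam}, Chu and Lee \cite{ChuLee}, and Lee, Litzinger and Simon
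\cite{LLS}. Edge singularities were treated without a flow by Li and
Mantoulidis \cite{LiMantoulidis} and by Cheng, Lee and Tam \cite{CLT}, through
an explicit smoothing and uniform estimates for conformal factors. The purpose
of this note is to prove the theorem of Shi and Tam with neither a flow nor a
conformal factor to estimate.

We first fix the setting. Let $M^n$ be a closed connected manifold, $n\ge3$.
Write $\cS_g$ for the scalar curvature of a metric $g$ and $V(g)$ for its
volume. The {\it Yamabe invariant} is
$$
\sigma(M)=\sup_{\mathcal C}Y(\mathcal C),\qquad
Y(\mathcal C)=\inf_{g\in\mathcal C}\ V(g)^{\frac2n-1}\int_M\cS_g\,dv_g,
$$
where $\mathcal C$ runs over the conformal classes of smooth metrics. A compact
set $\Sigma\subset M$ has {\it codimension at least $2$} if its
$\e$-neighborhoods $\Sigma(\e)$ satisfy
\begin{equation}\label{e-codim}
\operatorname{Vol}(\Sigma(\e))=O(\e^2)\quad\text{as }\e\to0.
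\end{equation}
Any continuous metric may be used here, since any two are uniformly equivalent.
The following contains \cite[Theorem 1.1]{ShiTam}.

\begin{thm}\label{t-intro-1}
Assume $\sigma(M)\le0$. Let $g_0$ be a continuous metric of class $W^{1,p}$,
$p>n$, with $V(g_0)=1$. Suppose that $g_0$ is smooth with
$\cS_{g_0}\ge\sigma(M)$ on $M\setminus\Sigma$, where $\Sigma$ is a compact set
of codimension at least $2$. Then:
\begin{enumerate}
\item[(i)] $\Ric(g_0)=\frac{\sigma(M)}n\,g_0$ on $M\setminus\Sigma$.
\item[(ii)] There is a smooth structure on $M$ in which $g_0$ is a smooth
Einstein metric. It is $C^1$ compatible with the given one, and coincides with
it on $M\setminus\Sigma$.
\end{enumerate}
\end{thm}

In \cite{ShiTam} the smoothness of $g_0$ is obtained when $g_0$ is Lipschitz.
We do not need this assumption. The gain in the statement is modest, since it
is known from \cite{ZhangZhang} that $(M,g_0)$ is isometric to an Einstein
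manifold. Our concern is the proof.

Next let $\Sigma$ be a compact embedded hypersurface. Following Miao
\cite{Miao}, we say that $g_0$ has a {\it corner} along $\Sigma$ if it is
smooth on $M\setminus\Sigma$ and if, in a smooth collar
$(-\delta,\delta)\times\Sigma$, it equals $dt^2+g_\pm(t)$ for $\pm t\ge0$,
where $g_\pm$ are smooth up to $t=0$ and $g_+(0)=g_-(0)$. The two mean
curvatures of $\Sigma$ in the direction $\p_t$ are
$H_\pm=\frac12\tr_{g_\pm}\p_tg_\pm|_{t=0}$. The same argument gives
\cite[Theorem 1.2]{ShiTam}:

\begin{thm}\label{t-intro-2}
Assume $\sigma(M)\le0$. Let $g_0$ have a corner along $\Sigma$, with
$V(g_0)=1$, $\cS_{g_0}\ge\sigma(M)$ on $M\setminus\Sigma$, and $H_-\ge H_+$.
Then $\Ric(g_0)=\frac{\sigma(M)}n\,g_0$ on $M\setminus\Sigma$, and $H_-=H_+$.
\end{thm}

The positive mass theorem in \cite{ShiTam} is a separate result, which is not
discussed here.

The idea is as follows. Up to a zeroth order term, let $B_g$ be the quadratic
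form of the conformal Laplacian of $g$. The definition of $\sigma(M)$ says that
$B_g$ is not coercive for any smooth $g$. Coercivity is an open condition, so
$B_g$ is not coercive for any $W^{1,p}$ metric either. This is the only use of
smooth approximation, and the approximating metrics need not satisfy any
curvature bound. We may therefore perturb the singular metric $g_0$ itself. If
$g_0$ is not Einstein, a perturbation of size $\tau$ makes $B_g$ positive of
order $\tau$ on the constants, while the cross terms cost only $O(\tau^2)$. The
perturbed form is then coercive, which is impossible.

The ingredients have earlier sources. Distributional scalar curvature is due to
LeFloch and Mardare \cite{LeFlochMardare} and Lee and LeFloch
\cite{LeeLeFloch}. Lemma \ref{l-lip} is a Lipschitz version of a continuity
estimate of Jiang, Sheng and Zhang \cite{JSZ1}. Corollary \ref{c-codim} is a
case of \cite[Lemma 2.7]{JSZ1}, and for Lemma \ref{l-corner} see
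\cite[Proposition 5.1]{LeeLeFloch}. The Yamabe functional of a rough metric was
studied by Maxwell \cite{Maxwell} and H.~Zhang \cite{Zhang}. For smooth metrics,
Lemma \ref{l-noncoercive} is the usual comparison between an eigenvalue and the
Yamabe constant, as in \cite{AIL}. The perturbation is the classical one, in
the localized form used in \cite{ShiTam}. Harmonic coordinates are used as by
DeTurck and Kazdan \cite{DeTurckKazdan}, Taylor \cite{Taylor}, and Shi and Tam.
Our contribution is the way these are combined in Lemma \ref{l-noncoercive} and
Theorem \ref{t-rigidity}. Everything except textbook facts is proved below.

In section \ref{s-form} we introduce $B_g$. In section \ref{s-across} we extend
the scalar curvature inequality across $\Sigma$. Theorem \ref{t-intro-1}(i) and
Theorem \ref{t-intro-2} are proved in section \ref{s-rigidity}, and Theorem
\ref{t-intro-1}(ii) in section \ref{s-smooth}. Throughout,
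$\sigma=\sigma(M)\le0$, we take $n<p<\infty$, and repeated indices are summed.

\section{a quadratic form for Sobolev metrics}\label{s-form}

Fix a smooth metric $\bg$ with connection $D$ and divergence $\dv$. Unless
another metric is indicated, norms and integrals refer to $\bg$. We write
$\|\cdot\|_q$ for the $L^q$ norm and $\|\cdot\|$ for the $W^{1,2}$ norm. Let
$\cM$ be the set of $W^{1,p}$ metrics with the $W^{1,p}$ topology. Since
$W^{1,p}\subset C^0$, it is an open set of symmetric $2$-tensors, and the smooth
metrics are dense in it.

Let $\rho_g=dv_g/dv_\bg$. Where $g$ is smooth, its connection differs from $D$
by $\Gamma^k_{ij}=\frac12g^{kl}(D_ig_{jl}+D_jg_{il}-D_lg_{ij})$, and
$$
\Ric(g)_{ij}=\Ric(\bg)_{ij}+D_k\Gamma^k_{ij}-D_i\Gamma^k_{kj}+\Gamma*\Gamma .
$$
Multiplying by $\rho_gg^{ij}$ and using the product rule, we get
\begin{equation}\label{e-div}
\rho_g\cS_g=\dv X_g+F_g,\qquad X_g^k=\rho_g\,g^{ij}g^{kl}(D_jg_{il}-D_lg_{ij}),
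\end{equation}
where $F_g$ is a polynomial of degree two in $Dg$ whose coefficients are smooth
functions of the point and of $g$. Both $X_g$ and $F_g$ make sense for every
$g\in\cM$, and we define
$$
\la\cS_g,\phi\ra=\int_M(-X_g\cdot D\phi+F_g\phi).
$$
For smooth $g$ this equals $\int_M\cS_g\phi\,dv_g$. With
$a=\frac{4(n-1)}{n-2}$, define for $u,v\in W^{1,2}(M)$
$$
B_g(u,v)=a\int_M\la\nabla u,\nabla v\ra_g\,dv_g+\la\cS_g,uv\ra
-\sigma V(g)^{-\frac2n}\int_Muv\,dv_g .
$$

\begin{lma}\label{l-lip}
For $g\in\cM$ the symmetric form $B_g$ is bounded on $W^{1,2}(M)$. Moreover,
there is a constant $C$ such that for all $g'\in\cM$ near $g$,
$$
|B_{g'}(u,v)-B_g(u,v)|\le C\,\|g'-g\|_{W^{1,p}}\|u\|\,\|v\| .
$$
\end{lma}

\begin{proof}
The form $B_g$ has the shape
$$
\int_M\big[A(Du,Dv)-X\cdot(u\,Dv+v\,Du)+Fuv\big],
$$
with $A=a\rho_gg^{-1}$, $X=X_g$ and $F=F_g-\sigma V(g)^{-2/n}\rho_g$. By
H\"older's inequality and the embedding $W^{1,2}\subset L^{2n/(n-2)}$, any form
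of this shape has norm at most $C(\|A\|_\infty+\|X\|_n+\|F\|_{n/2})$. Now
$A,X,F$ are polynomials in $Dg$ of degrees $0,1,2$, with coefficients depending
smoothly on $g$ and $V(g)$. Since $W^{1,p}\subset C^0\cap W^{1,n}$, they are
locally Lipschitz maps from $\cM$ to $L^\infty$, $L^n$, $L^{n/2}$ respectively.
\end{proof}

We call $B_g$ {\it coercive} if $B_g(u,u)\ge\kappa\|u\|^2$ for some $\kappa>0$
and all $u$.

\begin{lma}\label{l-noncoercive}
There is no $g\in\cM$ for which $B_g$ is coercive.
\end{lma}

\begin{proof}
Suppose $B_g$ is coercive. By Lemma \ref{l-lip} the same holds for all nearby
metrics, so we may assume that $g$ is smooth. Let $\tilde g=u^{4/(n-2)}g$ with
$u>0$ smooth, so that $V(\tilde g)=\int_Mu^{2n/(n-2)}dv_g$. The inequalities of
Sobolev and H\"older give
$$
B_g(u,u)\ge\kappa'\,V(\tilde g)^{1-\frac2n},\qquad
V(g)^{-\frac2n}\int_Mu^2dv_g\le V(\tilde g)^{1-\frac2n},
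$$
with $\kappa'>0$ independent of $u$. Since $\sigma\le0$,
\begin{align*}
\int_M\cS_{\tilde g}\,dv_{\tilde g}
&=\int_M\big(a|\nabla u|_g^2+\cS_gu^2\big)dv_g\\
&=B_g(u,u)+\sigma V(g)^{-\frac2n}\int_Mu^2dv_g
\ \ge\ (\kappa'+\sigma)V(\tilde g)^{1-\frac2n}.
\end{align*}
Thus $Y([g])\ge\sigma+\kappa'$, contrary to the definition of $\sigma$.
\end{proof}

\section{scalar curvature across the singular set}\label{s-across}

In this section we check that the metrics in Theorems \ref{t-intro-1} and
\ref{t-intro-2} satisfy
\begin{equation}\label{e-weak}
\la\cS_{g_0},\phi\ra\ge\sigma\int_M\phi\,dv_{g_0}
\qquad\text{for all smooth }\phi\ge0 .
\end{equation}
The first lemma will be used again in section \ref{s-smooth}.

\begin{lma}\label{l-cutoff}
Let $\Sigma$ satisfy \eqref{e-codim} and let $U\subset M$ be open. Let
$X\in L^2(U)$ be a vector field and $F\in L^1(U)$ a function, both smooth on
$U\setminus\Sigma$. If $\dv X+F\ge0$ on $U\setminus\Sigma$, then
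$$
\int_U(-X\cdot D\phi+F\phi)\ge0
$$
for every Lipschitz $\phi\ge0$ with compact support in $U$. If $\dv X+F=0$ on
$U\setminus\Sigma$, then the integral vanishes for every Lipschitz $\phi$ with
compact support in $U$.
\end{lma}

\begin{proof}
Let $\eta_\e=\min\{1,(\e^{-1}d(\cdot,\Sigma)-1)_+\}$. The function
$\eta_\e\phi$ has compact support in $U\setminus\Sigma$, so integration by parts
gives
$$
\int_U\eta_\e(-X\cdot D\phi+F\phi)\ge\int_U\phi\,X\cdot D\eta_\e .
$$
The set $\Sigma$ has measure zero, so the left side tends to the required
integral as $\e\to0$. The right side is at most
$$
\|\phi\|_\infty\,\e^{-1}\operatorname{Vol}(\Sigma(2\e))^{\frac12}\,
\|X\|_{L^2(U\cap\Sigma(2\e))}
$$
in absolute value, and this tends to $0$ by \eqref{e-codim}. For the last
statement, apply the first to $\pm(X,F)$ and to the positive and negative parts
of $\phi$.
\end{proof}

Taking $U=M$, $X=X_{g_0}$, $F=F_{g_0}-\sigma\rho_{g_0}$ and using
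\eqref{e-div}, we obtain:

\begin{cor}\label{c-codim}
The metric in Theorem \ref{t-intro-1} satisfies \eqref{e-weak}.
\end{cor}

Now let $g_0$ have a corner along $\Sigma$. It is Lipschitz, so it lies in
$\cM$. In this case we choose $\bg$ equal to $dt^2+g_\pm(0)$ near $\Sigma$.

\begin{lma}\label{l-corner}
For every smooth $\phi$,
$$
\la\cS_{g_0},\phi\ra=\int_{M\setminus\Sigma}\cS_{g_0}\phi\,dv_{g_0}
+2\int_\Sigma(H_--H_+)\phi\,dA .
$$
In particular, the metric in Theorem \ref{t-intro-2} satisfies \eqref{e-weak}.
\end{lma}

\begin{proof}
Near $\Sigma$, both $\p_t$ and $g_0(\cdot,\p_t)=dt$ are $D$-parallel, so
$(Dg_0)(\cdot,\p_t)=0$. By \eqref{e-div}, the $t$-component of $X_{g_0}$ is
$-\rho_{g_0}\tr_{g_\pm}\p_tg_\pm$. As $\rho_{g_0}=1$ on $\Sigma$, its limits as
$t\to0^\pm$ are $-2H_\pm$. The formula follows from the divergence theorem on
the two sides of $\Sigma$.
\end{proof}

\section{Sobolev metrics attaining the Yamabe invariant}\label{s-rigidity}

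Both kinds of singular set are covered by the following.

\begin{thm}\label{t-rigidity}
Suppose $g_0\in\cM$ has unit volume and satisfies \eqref{e-weak}. Then equality
holds in \eqref{e-weak}, and $\Ric(g_0)=\frac\sigma ng_0$ on every open set
$\Omega$ where $g_0$ is smooth.
\end{thm}

\begin{proof}
Write $B_0=B_{g_0}$, and decompose each $u\in W^{1,2}(M)$ as $u=c+v$, with $c$
constant and $\int_Mv=0$. Apply \eqref{e-weak} to $\phi=u^2$ and use the
Poincar\'e inequality. We get $\kappa>0$ such that
\begin{equation}\label{e-poincare}
B_0(u,u)\ge a\int_M|\nabla u|^2_{g_0}dv_{g_0}\ge\kappa\|v\|^2 ,
\end{equation}
first for smooth $u$ and then, by density, for all $u$.

By Lemma \ref{l-noncoercive} there are $u_i$ with $\|u_i\|=1$ and
$B_0(u_i,u_i)\to0$. By \eqref{e-poincare}, a subsequence converges in $W^{1,2}$
to a nonzero constant. Hence $B_0(1,1)=0$. Since $B_0$ is positive
semidefinite, the Cauchy--Schwarz inequality gives
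\begin{equation}\label{e-kernel}
B_0(1,u)=0\qquad\text{for all }u\in W^{1,2}(M).
\end{equation}
This is equality in \eqref{e-weak}. In particular $\cS_{g_0}=\sigma$ on
$\Omega$.

Suppose that the traceless Ricci tensor $\Rico$ of $g_0$ is nonzero somewhere
in $\Omega$. Choose $0\le\psi\in C_c^\infty(\Omega)$ with
$2\gamma:=\int_\Omega\psi|\Rico|_{g_0}^2\,dv_{g_0}>0$, and put
$$
k=-\psi\Rico,\qquad g_\tau=g_0+\tau k,\qquad B_\tau=B_{g_\tau}.
$$
The field $X_{g_\tau}-X_{g_0}$ is smooth with compact support in $\Omega$. By
\eqref{e-div} and $B_0(1,1)=0$,
$$
B_\tau(1,1)=\int_\Omega\big(\cS_{g_\tau}dv_{g_\tau}-\cS_{g_0}dv_{g_0}\big)
-\sigma\big(V(g_\tau)^{1-\frac2n}-1\big).
$$
Since $k$ is traceless, the volume is stationary at $\tau=0$, and the first
variation of the total scalar curvature \cite[Proposition 4.17]{Besse} gives
$$
\frac{d}{d\tau}\Big|_{\tau=0}B_\tau(1,1)
=-\int_\Omega\la\Ric(g_0),k\ra_{g_0}dv_{g_0}=2\gamma .
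$$
So $B_\tau(1,1)\ge\gamma\tau$ for small $\tau>0$. By Lemma \ref{l-lip},
\eqref{e-kernel} and \eqref{e-poincare}, there is $C$ independent of $\tau$ and
$v$ with
$$
|B_\tau(1,v)|\le C\tau\|v\|,\qquad B_\tau(v,v)\ge(\kappa-C\tau)\|v\|^2 .
$$
Therefore
$$
B_\tau(c+v,c+v)\ge\gamma\tau\,c^2-2C\tau\,|c|\,\|v\|+(\kappa-C\tau)\|v\|^2 .
$$
The right side is a quadratic form in $(|c|,\|v\|)$ with determinant
$\gamma\kappa\tau+O(\tau^2)$, so it is positive definite for small $\tau>0$.
Then $B_\tau$ is coercive, which contradicts Lemma \ref{l-noncoercive}. Hence
$\Rico=0$ on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-intro-1}(i) and Theorem \ref{t-intro-2}]
By Corollary \ref{c-codim} and Lemma \ref{l-corner}, Theorem \ref{t-rigidity}
applies with $\Omega=M\setminus\Sigma$. In the case of a corner, equality in
\eqref{e-weak} for $\phi=1$ gives $\int_\Sigma(H_--H_+)\,dA=0$, and so
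$H_-=H_+$.
\end{proof}

\section{smoothness in harmonic coordinates}\label{s-smooth}

Part (ii) of Theorem \ref{t-intro-1} follows from part (i) and the next result.

\begin{thm}\label{t-smooth}
Let $g\in\cM$ be smooth with $\Ric(g)=\lambda g$ on $M\setminus\Sigma$, where
$\lambda$ is a constant and $\Sigma$ satisfies \eqref{e-codim}. Then there is a
smooth structure on $M$, $C^1$ compatible with the given one and equal to it on
$M\setminus\Sigma$, in which $g$ is smooth and Einstein.
\end{thm}

We use the interior $L^q$ and Schauder theory in the following form. Let
$w\in W^{1,2}_\loc$ be a weak solution of $\p_\mu(A^{\mu\nu}\p_\nu w)=f$ on an
open subset of $\mathbb R^n$, where $A$ is positive definite and locally
H\"older continuous. Then, locally:
\begin{enumerate}
\item[({\bf e1})] If $f\in L^s$ with $\frac n2<s<n$, then $w\in W^{1,s^*}$,
where $\frac1{s^*}=\frac1s-\frac1n$.
\item[({\bf e2})] If $f\in L^s$ with $s>n$, then $w\in C^{1,\theta}$ for some
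$\theta\in(0,1)$.
\item[({\bf e3})] If $A\in C^{m,\theta}$ and $f\in C^{m-1,\theta}$, with
$m\ge1$ and $0<\theta<1$, then $w\in C^{m+1,\theta}$.
\end{enumerate}
See \cite[Chapters 5 and 7]{GM}. To put the right side in divergence form,
write $f$ locally as the Laplacian of its Newtonian potential.

\begin{lma}\label{l-harmonic}
Every point of $M$ has a neighborhood $U$ with $g$-harmonic functions
$y^1,\dots,y^n\in W^{2,p}(U)$ which form a $C^1$ chart. They are smooth on
$U\setminus\Sigma$.
\end{lma}

\begin{proof}
Take smooth coordinates $x$ centered at the point, with
$g_{ij}(0)=\delta_{ij}$. On the unit ball $\mathbb B$ put
$g^r_{ij}(x)=g_{ij}(rx)$. As $r\to0$, we have $g^r_{ij}\to\delta_{ij}$
uniformly, and $\|\p g^r\|_{L^p(\mathbb B)}=O(r^{1-n/p})\to0$. Since
$W^{2,p}(\mathbb B)\subset C^1(\overline{\mathbb B})$, the operators
$\Delta_{g^r}:W^{2,p}(\mathbb B)\to L^p(\mathbb B)$ converge in norm to the
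Euclidean Laplacian. The latter is an isomorphism from $W^{2,p}\cap W^{1,p}_0$
onto $L^p$, see \cite[Theorem 9.15, Lemma 9.17]{GT}. So for small $r$ we can
solve $\Delta_{g^r}w^\alpha=-\Delta_{g^r}x^\alpha$, with $w^\alpha\to0$ in
$W^{2,p}$ as $r\to0$. Then $y=x+w$ is harmonic and $C^1$ close to the identity,
hence a chart. Now undo the dilation. Smoothness off $\Sigma$ is elliptic
regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-smooth}]
Let $(U,y)$ be as in Lemma \ref{l-harmonic}, and let $h=(h_{\alpha\beta})$ be
the matrix of $g$ in this chart. The entries of its inverse are the functions
$h^{\alpha\beta}=\la\nabla y^\alpha,\nabla y^\beta\ra_g\in W^{1,p}(U)$. On
$U\setminus\Sigma$ the Bochner formula gives
\begin{equation}\label{e-bochner}
\Delta_gh^{\alpha\beta}
=2\la\nabla^2y^\alpha,\nabla^2y^\beta\ra_g+2\lambda h^{\alpha\beta}.
\end{equation}
The right side lies in $L^{p/2}(U)$. By Lemma \ref{l-cutoff} with
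$X=\rho_g\nabla h^{\alpha\beta}$, equation \eqref{e-bochner} holds weakly on
all of $U$.

Both the space $W^{1,p}_\loc$ and the weak form of a scalar equation
$\Delta_gw=f$ are invariant under $C^1$ changes of coordinates, so we may pass
to the chart $y$. Off the null set $\Sigma$, the components of
$\nabla^2y^\alpha$ in this chart are the negatives of the Christoffel symbols
of $h$. Thus $h\in W^{1,p}_\loc$ is a weak solution of
\begin{equation}\label{e-system}
\p_\mu\big(\sqrt{\det h}\;h^{\mu\nu}\p_\nu h^{\alpha\beta}\big)
=Q^{\alpha\beta}(h,\p h),
\end{equation}
where $Q$ is a polynomial of degree two in $\p h$ with coefficients smooth in
$h$. Note that $h$ is locally H\"older continuous, because $p>n$.

We claim that $h\in W^{1,q}_\loc$ for some $q>2n$. If $g$ is Lipschitz, simply
take $p>2n$ from the start. In general, suppose $h\in W^{1,q}_\loc$ with
$n<q<2n$. Then $Q\in L^{q/2}_\loc$, and ({\bf e1}) gives $h\in W^{1,q'}_\loc$
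with $\frac1n-\frac1{q'}=2\big(\frac1n-\frac1q\big)$. Decreasing $p$ slightly
so that the exponent $2n$ never occurs, we reach $q>2n$ in finitely many steps.

Now ({\bf e2}) applied to \eqref{e-system} gives $h\in C^{1,\theta}_\loc$, and
repeated use of ({\bf e3}) shows that $h$ is smooth in $y$.

If $\tilde y$ is another chart from Lemma \ref{l-harmonic}, its components are
weakly harmonic for the smooth metric $h$, so they are smooth functions of $y$
on the overlap. These charts therefore form a smooth atlas in which $g$ is
smooth. By Lemma \ref{l-harmonic} it is $C^1$ compatible with the given atlas,
and smoothly compatible with it off $\Sigma$. Finally $\Ric(g)=\lambda g$ on
the dense set $M\setminus\Sigma$, hence everywhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIL} K. Akutagawa, M. Ishida and C. LeBrun, {\sl Perelman's invariant,
Ricci flow, and the Yamabe invariants of smooth manifolds}, Arch. Math.
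{\bf 88} (2007), 71--76.

\bibitem{Besse} A. L. Besse, {\sl Einstein manifolds}, Springer, 1987.

\bibitem{CLT} M.-C. Cheng, M.-C. Lee and L.-F. Tam, {\sl Singular metrics with
negative scalar curvature}, arXiv:2107.08592.

\bibitem{ChuLee} J. Chu and M.-C. Lee, {\sl Ricci--DeTurck flow from rough
metrics and applications}, arXiv:2204.05843.

\bibitem{DeTurckKazdan} D. DeTurck and J. Kazdan, {\sl Some regularity theorems
in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. {\bf 14} (1981),
249--260.

\bibitem{GM} M. Giaquinta and L. Martinazzi, {\sl An introduction to the
regularity theory for elliptic systems, harmonic maps and minimal graphs},
2nd ed., Scuola Normale Superiore, Pisa, 2012.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\sl Elliptic partial differential
equations of second order}, 2nd ed., Springer, 1983.

\bibitem{JSZ1} W. Jiang, W. Sheng and H. Zhang, {\sl Removable singularity of
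positive mass theorem with continuous metrics}, arXiv:2012.14041.

\bibitem{JSZ2} W. Jiang, W. Sheng and H. Zhang, {\sl Weak scalar curvature
lower bounds along Ricci flow}, Sci. China Math. {\bf 66} (2023), 1141--1160.

\bibitem{KazdanWarner} J. Kazdan and F. Warner, {\sl Prescribing curvatures},
Proc. Sympos. Pure Math. {\bf 27}, Part 2 (1975), 309--319.

\bibitem{LeeLeFloch} D. A. Lee and P. G. LeFloch, {\sl The positive mass
theorem for manifolds with distributional curvature}, Comm. Math. Phys.
{\bf 339} (2015), 99--120.

\bibitem{LLS} M.-C. Lee, F. Litzinger and M. Simon, {\sl Spaces with
distributional scalar curvature bounded from below: optimal regularity and
positive mass}, arXiv:2606.23272.

\bibitem{LeeTam} M.-C. Lee and L.-F. Tam, {\sl Continuous metrics and a
conjecture of Schoen}, arXiv:2111.05582.

\bibitem{LeFlochMardare} P. G. LeFloch and C. Mardare, {\sl Definition and
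stability of Lorentzian manifolds with distributional curvature}, Port. Math.
{\bf 64} (2007), 535--573.

\bibitem{LiMantoulidis} C. Li and C. Mantoulidis, {\sl Positive scalar
curvature with skeleton singularities}, Math. Ann. {\bf 374} (2019), 99--131.

\bibitem{Maxwell} D. Maxwell, {\sl Rough solutions of the Einstein constraint
equations on compact manifolds}, arXiv:gr-qc/0506085.

\bibitem{Miao} P. Miao, {\sl Positive mass theorem on manifolds admitting
corners along a hypersurface}, Adv. Theor. Math. Phys. {\bf 6} (2002),
1163--1182.

\bibitem{Schoen} R. Schoen, {\sl Variational theory for the total scalar
curvature functional for Riemannian metrics and related topics}, Lecture Notes
in Math. {\bf 1365}, Springer, 1989, 120--154.

\bibitem{ShiTam} Y. Shi and L.-F. Tam, {\sl Scalar curvature and singular
metrics}, Pacific J. Math. {\bf 293} (2018), 427--470; arXiv:1611.04056.

\bibitem{Taylor} M. Taylor, {\sl Existence and regularity of isometries},
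Trans. Amer. Math. Soc. {\bf 358} (2006), 2415--2423.

\bibitem{Zhang} H. Zhang, {\sl The Yamabe problem for distributional
curvature}, J. Geom. Anal. {\bf 33} (2023).

\bibitem{ZhangZhang} H. Zhang and J. Zhang, {\sl On the scalar curvature
rigidity for manifolds with non-positive Yamabe invariant}, arXiv:2405.09816.

\end{thebibliography}

\end{document}
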